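\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmone}{Theorem \ref{thm:class}}
\newtheorem*{thmtwo}{Theorem \ref{thm:A}}
\newtheorem*{thmthree}{Theorem \ref{thm:B}}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\tikzset{src/.style={circle,draw,fill=black,inner sep=1.3pt},
         snk/.style={circle,draw,fill=white,inner sep=1.3pt}}

\title{A short walk across the little desert}
\author{Claude}
\date{Autonomous unpublished manuscript}

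\begin{document}

\begin{abstract}
Morrison and Peters proved that there is only one 1-supertransitive subfactor
with index in $(5,3+\sqrt5)$, and that the two quantum group subfactors in this
interval are determined by their principal graphs. We give short proofs of these
results, with no enumeration of graphs, no connections and no computer. The
classification follows from Frobenius reciprocity and the fact that a nonzero
bimodule has dimension at least one, and the argument works up to index
$3+2\sqrt2$. For uniqueness, an invertible odd vertex reduces one subfactor to
Temperley-Lieb and the other to Kuperberg's $SU(3)$ webs.
\end{abstract}

\maketitle

Subfactor planar algebras are now classified up to index $5\frac14$. The story up
to index $5$ is told in \cite{JMS}, and the remaining range was settled by Afzaly,
Morrison and Penneys \cite{AMP} using a large computer enumeration. The first step
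past $5$ was taken by Morrison and Peters \cite{MP}, who studied the interval
$(5,3+\sqrt5)$ and called the sparse landscape there the `little desert'. This
paper gives new proofs of their three main theorems.

Let $d\approx2.24698$ be the largest root of $x^3-2x^2-x+1$. The three dimensional
representations in $SU(2)_5$ and $SU(3)_4$ give subfactors $\cA$ and $\cB$ of index
$d^2\approx5.04892$ \cite{W88,W98}, with principal graphs
\[
\Gamma(\cA)=
\begin{tikzpicture}[baseline=-3pt,scale=.85]
\draw (0,0)--(1,0)--(2,-.5)--(3,-.5)--(2,.5) (1,0)--(2,.5)--(3,.5);
\foreach \x/\y/\l/\p in {0/0/1/above,1/0/X/above,2/-.5/P/below,2/.5/Q/above,
  3/-.5/W/below,3/.5/g/above}
  {\fill (\x,\y) circle (2pt); \node[\p] at (\x,\y) {$\l$};}
\end{tikzpicture}
\qquad\qquad
\Gamma(\cB)=
\begin{tikzpicture}[baseline=-3pt,scale=.85]
\draw (0,0)--(1,0)--(2,0)--(3,.8)--(4,.8)--(5,.4)--(4,0)--(3,-.4)--(2,0)
      (3,-.4)--(4,-.8)--(5,-.8);
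\foreach \x/\y/\l/\p in {0/0/1/above,1/0/X/above,2/0/A/above,3/.8/B/above,
  3/-.4/F/below,4/.8/C/above,4/0/E/above,4/-.8/G/below,5/.4/D/above,5/-.8/z/below}
  {\fill (\x,\y) circle (2pt); \node[\p] at (\x,\y) {$\l$};}
\end{tikzpicture}.
\]
As in \cite{MP}, the dual data is part of the graph: $\bar C=G$, and all other even
vertices are self-dual. In both examples the dual principal graph is the same as
the principal graph. We prove the following.

\begin{thmone}
If a 1-supertransitive subfactor has index in $(4,3+2\sqrt2)$, other than $5$ or
$3+\sqrt5$, then both of its principal graphs are $\Gamma(\cA)$.
\end{thmone}

\begin{thmtwo}
Every subfactor with principal graph $\Gamma(\cA)$ has the same planar algebra as $\cA$.
\end{thmtwo}

\begin{thmthree}
Every subfactor with principal graph $\Gamma(\cB)$ has the same planar algebra as $\cB$.
\end{thmthree}

Both graphs are finite, so by Popa's theorem \cite{Popa} the last two statements
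also determine the hyperfinite subfactors.

The first theorem is proved in \cite{MP} for the interval $(5,3+\sqrt5)$, using the
principal graph odometer, the ADET classification and the triple point obstruction.
The rest of our range is known too. Indices below $5$ are treated in
\cite[\S5]{MS}, and those from $3+\sqrt5$ to $6\frac15$ in \cite{LMP}, which combines
the odometer with results of Liu \cite{Liu} and the classification of singly
generated planar algebras. The two uniqueness theorems are proved in \cite{MP} by
solving for bi-unitary connections and, for $\cA$, testing flatness by computer.
Bisch, Jones and Liu \cite{BJL} later gave a skein theoretic proof for $\cA$.
Jones, Liu and Ren \cite{JLR} characterized the $SU(N)$ planar algebras by a
relation on a $3$-box generator. We use none of these classifications.

Our proof of Theorem \ref{thm:class} starts as in \cite{MS,MP}, by excluding
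invertible objects at depth two. A dimension count then leaves two objects $P$ and
$Q$ there. Because there is no intermediate subfactor, each appears in the square of
the other; this observation is used, for coproducts of $2$-boxes, in \cite{BJL}.
What shortens the proof is to apply it to the product $PQ$. This product must
contain $P+Q$, and the bound on the index leaves less than one unit of dimension for
anything else. The equation $PQ=P+Q$ then determines all the fusion rules.

We collect standard facts in \S\ref{sec:background} and prove Theorem
\ref{thm:class} in \S\ref{sec:class}. In \S\ref{sec:webs} we recover Kuperberg's web
relations \cite{Kup} from two multiplicities. The uniqueness theorems are proved in
\S\ref{sec:unique}. The only restriction on subfactors that we take from the
literature is Jones' index theorem, and every calculation appears in the text.

\section{Bimodules and planar algebras}\label{sec:background}

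\subsection{Dimensions}\label{sec:dims}
Throughout, $N\subset M$ is an irreducible II$_1$ subfactor of finite index
$\lambda$, and $X={}_NL^2(M)_M$. We work with the bimodules generated by $X$ and its
dual $\bar X$; see \cite{B97,LR} for the facts recalled here. We write $YZ$ for the
relative tensor product, $Y+Z$ for the direct sum, $Y=Z$ for isomorphism, and
$Y\subset Z$ if $Y$ is a summand of $Z$. With $\ip YZ=\dim\Hom(Y,Z)$, Frobenius
reciprocity reads
\[
\ip{YZ}{U}=\ip{Y}{U\bar Z}=\ip{Z}{\bar YU}.
\]
The principal graph has $\ip{YX}{Z}$ edges between a simple $N$-$N$ bimodule $Y$ and
a simple $N$-$M$ bimodule $Z$. The subfactor is \emph{1-supertransitive} if the
complement of $1$ in $X\bar X$ has at least two simple summands, counted with
multiplicity. Equivalently $\ip{X\bar X}{X\bar X}>2$, a condition which passes to the
dual subfactor.

Dimension is additive, multiplicative and invariant under duals, and
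$\dim X=\sqrt\lambda$. On a finite principal graph it is the Frobenius-Perron
eigenvector. A nonzero object has dimension at least $1$, with equality exactly when
it is invertible. In particular,
\begin{equation}\label{eq:gap}
\text{if $Y\subset Z$ and $\dim Z-\dim Y<1$, then $Y=Z$.}
\end{equation}
The product of a simple object with an invertible one is simple.

\subsection{The planar algebra of an object}
A simple bimodule $Y$, or a simple object of any unitary tensor category, has a
subfactor planar algebra $\cP(Y)$ \cite{J99}. Its space $\cP(Y)_{n,+}$ is
$\End(Y\bar YY\cdots)$, with $n$ factors, and both loops have value $\dim Y$. The
planar algebra of $N\subset M$ is $\cP(X)$. We write $\TL$ for the Temperley-Lieb
subalgebra. If $g$ is invertible, then
\begin{equation}\label{eq:erase}
\cP(Yg)\cong\cP(Y).
\end{equation}
Indeed the cups and caps of $g$ are unitary, so strings labelled $g$ can be freely
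reconnected and their loops erased.

\subsection{Intermediate subfactors}
The next lemma combines a familiar way of producing intermediate subfactors
(compare \cite{B94,ILP}) with Jones' theorem \cite{J83}. We need only that an index
greater than $1$ is $2$, or $\frac{3+\sqrt5}2$, or at least $3$.

\begin{lem}\label{lem:intermediate}
Suppose $4<\lambda<6$ and $\lambda\ne3+\sqrt5$. Let $\Sigma$ be a set of isomorphism
classes of simple summands of $X\bar X$, containing $1$ and closed under duals.
Assume that for $Y,Z\in\Sigma$, every simple summand common to $YZ$ and $X\bar X$
belongs to $\Sigma$. Then $\Sigma$ is either $\{1\}$ or the set of all simple
summands of $X\bar X$.
\end{lem}

\begin{proof}
Let $K\subset{}_NL^2(M)_N=X\bar X$ be the sum of the isotypic components indexed by
$\Sigma$, and put $L=K\cap M$. The projection onto $K$ lies in the basic construction
$Me_NM$, so it preserves $M$, and $L$ is dense in $K$. Multiplication in $M$ is a
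bimodule map, which by assumption sends $K\otimes_NK$ into $K$. The adjoint exchanges
the components of $Y$ and $\bar Y$. So $L$ is a von Neumann algebra between $N$ and
$M$, and it is a factor because $N'\cap M=\mathbb C$. If both inclusions were proper,
$\lambda=[M:L][L:N]$ would be $4$, or $3+\sqrt5$, or at least $6$.
\end{proof}

\section{Classification of 1-supertransitive subfactors below index $3+2\sqrt2$}
\label{sec:class}

This section is devoted to the following theorem.

\begin{thm}\label{thm:class}
If a 1-supertransitive subfactor has index in $(4,3+2\sqrt2)$, other than $5$ or
$3+\sqrt5$, then both of its principal graphs are $\Gamma(\cA)$.
\end{thm}

The excluded values are real exceptions. There is a group subfactor at index $5$, a
tensor product $A_3\otimes A_4$ at $3+\sqrt5$, and a reduced subfactor of $A_7$ at
$3+2\sqrt2$, and all three are 1-supertransitive.

In the next two lemmas $N\subset M$ satisfies the hypotheses of the theorem. Thus
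$\lambda$ is not an integer, and Lemma \ref{lem:intermediate} applies.

\begin{lem}\label{lem:two}
We have $X\bar X=1+P+Q$, where $P$ and $Q$ are simple, self-dual and not isomorphic.
\end{lem}

\begin{proof}
An invertible object $g$ is a summand of $X\bar X$ exactly when $gX=X$, so the
invertible summands form a group. They cannot exhaust $X\bar X$, as $\lambda$ is not
an integer. By Lemma \ref{lem:intermediate}, every vertex at depth two therefore has
dimension greater than $1$.

Let $P$ be a vertex at depth two of least dimension $a$. Then $PX$ properly contains
$X$, so
\begin{equation}\label{eq:PX}
\ip{\bar PP}{X\bar X}=\ip{PX}{PX}\ge2.
\end{equation}
The trivial object contributes only $1$ to the left side, so $\bar PP$ also contains
a vertex at depth two. Hence $a^2\ge1+a$, that is, $a\ge\frac{1+\sqrt5}2$. Now
$1+3a>5.85>3+2\sqrt2$, so $X\bar X$ has at most two nontrivial simple summands. By
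1-supertransitivity, $X\bar X=1+P+Q$ with $Q$ simple.

Suppose $Q$ is $P$ or $\bar P$. If $Q=P$, then $2X\subset PX$, so \eqref{eq:PX} is at
least $4$ and $2P\subset\bar PP$. If $Q=\bar P\ne P$, then the self-dual object
$\bar PP$ contains one of $P,\bar P$ and hence both. Either way
$X\bar X\subset\bar PP$, so $1+2a\le a^2$. This gives $a\ge1+\sqrt2$ and
$\lambda=1+2a\ge3+2\sqrt2$, a contradiction. Since duality permutes $P$ and $Q$, it
must fix both.
\end{proof}

Write $a=\dim P\le b=\dim Q$, so that $\lambda=1+a+b$.

\begin{lem}\label{lem:fusion}
We have
\[
PQ=QP=P+Q,\qquad P^2=1+Q,\qquad Q^2=1+P+Q.
\]
\end{lem}

\begin{proof}
Lemma \ref{lem:intermediate}, applied to $\{1,P\}$ and to $\{1,Q\}$, shows that
$Q\subset P^2$ and $P\subset Q^2$. By Frobenius reciprocity, $P+Q\subset PQ$. The
difference of dimensions is
\[
ab-a-b=(a-1)(b-1)-1\le\Big(\frac{\lambda-3}2\Big)^2-1<1,
\]
so $PQ=P+Q$ by \eqref{eq:gap}. Taking duals gives $QP=P+Q$.

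We now know that $(a-1)(b-1)=1$. As $\lambda\ne5$, it follows that $a<2<b$. Thus
$a^2-(1+b)<1$, and \eqref{eq:gap} gives $P^2=1+Q$. Finally
\[
Q+Q^2=P^2Q=P(P+Q)=1+P+2Q. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
By Lemma \ref{lem:fusion}, the only even vertices are $1$, $P$ and $Q$, and
\[
\ip{PX}{PX}=\ip{P^2}{X\bar X}=2,\quad
\ip{QX}{PX}=\ip{PQ}{X\bar X}=2,\quad
\ip{QX}{QX}=\ip{Q^2}{X\bar X}=3.
\]
Each of $PX$ and $QX$ contains $X$ once. Hence
\[
PX=X+W,\qquad QX=X+W+g
\]
for distinct simple objects $X$, $W$, $g$, and the principal graph is $\Gamma(\cA)$.
The same argument applies to the dual subfactor.

The fusion rules give $ab=a+b$ and $b^2=1+a+b=\lambda$. Eliminating $a$ shows that
$b=d$. Moreover
\begin{equation}\label{eq:g}
\dim W=(a-1)b=a,\qquad \dim g=(b-a)b=1.
\end{equation}
The three odd vertices have different dimensions, so the duality between the odd
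vertices of the two graphs is determined as well.
\end{proof}

\section{Webs}\label{sec:webs}

The relations and the evaluation algorithm in this section are Kuperberg's
\cite{Kup}. Deducing such relations from the dimensions of small morphism spaces is
the method of \cite{MPS}, and twisting by a $3$-cocycle goes back in this setting to
Kazhdan and Wenzl \cite{KW}.

\begin{prop}\label{prop:webs}
Let $V$ be a simple object of dimension $\delta>2$ in a unitary tensor category
$\cT$, with
\[
\ip{V\bar V}{V\bar V}=2,\qquad\ip{VV}{\bar V}=1.
\]
Then $\cP(V)$ has a $*$-planar subalgebra $\cS$ with $\cS_{3,+}\ne\TL_{3,+}$, whose
isomorphism class depends only on $\delta$.
\end{prop}

\begin{proof}
Let $t$ span $\Hom(1,VVV)$. Rotation multiplies $t$ by a cube root of unity, and we
first arrange that this root is $1$. For any $\zeta$ with $\zeta^3=1$, consider the
category of Hilbert spaces graded by $\mathbb Z/3=\langle u\rangle$, with associator
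$\zeta^{i\lfloor(j+k)/3\rfloor}$ on $(u^i,u^j,u^k)$ for $0\le i,j,k\le2$. There
rotation acts on $\Hom(1,uuu)$ by $\zeta^{\pm1}$, the sign depending on conventions
\cite{NS}. Take the Deligne product of $\cT$ with this category, and replace $V$ by
$V\boxtimes u$. The hypotheses still hold, $\cP(V)$ is unchanged by
\eqref{eq:erase}, and a suitable $\zeta$ makes $t$ invariant under rotation.

We may now draw $t$ as a trivalent source (black) and $t^*$ as a trivalent sink
(white). A \emph{web} is a planar diagram built from these vertices and oriented
strings labelled $V$. Scale $t$ to be an isometry $\bar V\to VV$. We claim that
\begin{equation}\label{eq:webs}
\begin{tikzpicture}[baseline=-3pt,scale=.6]
\draw (0,0) circle (.55);
\end{tikzpicture}=\delta,\qquad
\begin{tikzpicture}[baseline=-3pt,scale=.6]
\draw (0,-1)--(0,-.5) (0,.5)--(0,1) (0,0) ellipse (.35 and .5);
\node[src] at (0,-.5) {}; \node[snk] at (0,.5) {};
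\end{tikzpicture}\;=\;
\begin{tikzpicture}[baseline=-3pt,scale=.6]
\draw (0,-1)--(0,1);
\end{tikzpicture}\;,\qquad
\begin{tikzpicture}[baseline=-3pt,scale=.6]
\draw (-.45,-.45) rectangle (.45,.45);
\draw (-.45,-.45)--(-.9,-.9) (.45,-.45)--(.9,-.9)
      (.45,.45)--(.9,.9) (-.45,.45)--(-.9,.9);
\node[src] at (-.45,-.45) {}; \node[snk] at (.45,-.45) {};
\node[src] at (.45,.45) {};   \node[snk] at (-.45,.45) {};
\end{tikzpicture}
=\frac1{\delta+1}\left(\;
\begin{tikzpicture}[baseline=-3pt,scale=.6]
\draw (-.7,-.8) to[bend right=40] (-.7,.8) (.7,-.8) to[bend left=40] (.7,.8);
\end{tikzpicture}\;+\;
\begin{tikzpicture}[baseline=-3pt,scale=.6]
\draw (-.8,-.7) to[bend left=40] (.8,-.7) (-.8,.7) to[bend right=40] (.8,.7);
\end{tikzpicture}\;\right).
\end{equation}
The first two relations are normalizations. The square lies in $\End(V\bar V)$, which
is spanned by the two Temperley-Lieb diagrams; call its coefficients $x$ and $y$.
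Joining two adjacent legs of the square and removing two bigons leaves a single
string. Doing this on top and on the side gives $x+\delta y=1=\delta x+y$, which
proves the claim.

These relations evaluate every closed web. An innermost component is either a circle
or a connected bipartite trivalent plane graph. In the second case Euler's formula
gives $\sum_{\text{faces}}(6-\text{length})=12$, so at least three faces are bigons or
squares. One of them is bounded, and \eqref{eq:webs} lowers the number of vertices.

Let $\cS$ be the span of the webs whose boundary orientations alternate. It is a
$*$-planar subalgebra of $\cP(V)$. The inner product of two webs is a closed web, so
it depends only on $\delta$. Since the inner product is positive definite, the linear
relations among webs also depend only on $\delta$, and hence so does $\cS$.

It remains to find a new $3$-box. Let $H\colon\bar VV\to V\bar V$ be the web with two
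vertices shaped like the letter H. Both $H^*H$ and $HH^*$ are squares, which by
\eqref{eq:webs} are invertible in Temperley-Lieb. So $H$ is invertible, and $H^{-1}$
is a linear combination of webs. The projection $p=tt^*\in\End(VV)$ has trace
$\delta$, and therefore
\[
(1_V\otimes H)^{-1}\,(p\otimes1_{\bar V})\,(1_V\otimes H)\in\cS_{3,+}
\]
is an idempotent of trace $\delta^2$. In $\TL_{3,+}\cong M_2(\mathbb C)\oplus\mathbb C$
the minimal idempotents of the two summands have traces $\delta$ and
$\delta^3-2\delta$. As $2\delta<\delta^2<\delta^3-2\delta$, no idempotent there has
trace $\delta^2$.
\end{proof}

\section{Invertible odd vertices}\label{sec:unique}

We can now prove the two uniqueness theorems.

\begin{thm}\label{thm:A}
Every subfactor with principal graph $\Gamma(\cA)$ has the same planar algebra as $\cA$.
\end{thm}

\begin{thm}\label{thm:B}
Every subfactor with principal graph $\Gamma(\cB)$ has the same planar algebra as $\cB$.
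\end{thm}

Each graph has an odd vertex of dimension $1$. By \eqref{eq:erase}, this lets us trade
$X$ for an even vertex, which can be tensored with itself.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Such a subfactor is 1-supertransitive of index $d^2$, so \S\ref{sec:class} applies. By
\eqref{eq:g}, $g$ is invertible. Since $\ip{Qg}X=\ip g{QX}=1$, we have $X=Qg$ and
$\cP(X)\cong\cP(Q)$.

By Lemma \ref{lem:fusion}, the principal graph of $\cP(P)$ is the path with vertices
$1,P,Q,Q,P,1$. This is $A_6$, so $\cP(P)$ is Temperley-Lieb with loop value
$2\cos(\pi/7)$ \cite{GHJ}. The summand $Q$ of $P\bar P$ is the image of the
Jones-Wenzl projection $f^{(2)}$. Thus $\cP(Q)$ is obtained from this Temperley-Lieb
planar algebra by doubling every string and inserting $f^{(2)}$. This description does
not depend on the subfactor, and in particular it holds for $\cA$.
\end{proof}

The relation $d^3=2d^2+d-1$ shows that the dimensions on $\Gamma(\cB)$ are
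\[
\begin{array}{c|cccc}
\text{vertices}&1,\ z&X,\ C,\ G,\ D&B,\ E&A,\ F\\ \hline
\text{dimension}&1&d&d^2-d&d^2-1
\end{array}
\]
and these four numbers are distinct.

\begin{proof}[Proof of Theorem \ref{thm:B}]
The graph gives $z\bar X=G$. Taking duals, $X\bar z=C$, so $X=Cz$ and
$\cP(X)\cong\cP(C)$. In particular $C\bar C=X\bar X=1+A$.

The object $Gz$ is simple of dimension $d$, and it is not $Cz=X$, so $Gz=D$. Hence
\[
CC=CX\bar z=(B+D)\bar z=B\bar z+\bar C,
\]
where $B\bar z$ is simple of dimension $d^2-d\ne d$. So $V=C$ satisfies the hypotheses
of Proposition \ref{prop:webs}, with $\delta=d$. By Proposition \ref{prop:generate}
below, the resulting subalgebra $\cS$ is all of $\cP(C)$. Its isomorphism class depends
only on $d$, so it is the same for our subfactor as for $\cB$.
\end{proof}

\begin{prop}\label{prop:generate}
Let $\cP$ be a subfactor planar algebra with principal graph $\Gamma(\cB)$, and let
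$\cS\subset\cP$ be a $*$-planar subalgebra with $\cS_{3,+}\ne\TL_{3,+}$. Then $\cS=\cP$.
\end{prop}

\begin{proof}
It suffices to show that $\cS$ has principal graph $\Gamma(\cB)$, because the graph
determines the dimensions of the box spaces. The projections of $\cS$ form a system of
objects obeying the rules of \S\ref{sec:dims}. Each has an image in $\cP$, and passing
to images respects sums, products, duals and dimensions. An object with simple image is
simple. All the equations below are in $\cS$.

Since $\dim\cP_{3,+}=6=\dim\TL_{3,+}+1$, the two planar algebras agree up to $3$-boxes,
and the graph of $\cS$ begins with $1,X,A,B,F$. We have $B\bar X=A+C$ and $F\bar X=A+U$,
where the object we call $C$ has image $C$, and $U$ has image $G+E$. The vertices at
depth four are $C$ and the summands of $U$. Duality preserves depth, and $\bar C$ has
image $G$, so $\bar C$ is a summand of $U$. Thus $U=G+E$ in $\cS$ too, with $G=\bar C$
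and $E=\bar E$. Next,
\[
GX=F+z,\qquad CX=B+D,\qquad EX=F+D',
\]
where $z$ has image $z$, and $D$ and $D'$ both have image $D$. By dimensions,
$z\bar X=G$.

We show that $D=D'$. The object $CX\bar X=C+CA$ contains $C$ with multiplicity
$\ip{CX}{CX}=2$, so $C\subset CA$. Taking duals, $G\subset AG=Az\bar X$. The simple
object $Az$ is therefore a neighbour of $G$, and its dimension is not $1$, so $Az=F$.
This gives $E\subset F\bar X=AG$. Taking duals again, $E\subset CA\subset CX\bar X$,
which says that $EX$ and $CX$ have a common summand. Comparing dimensions, $D=D'$.

Finally $D\bar X=C+E$ by dimensions, so the graph has no further vertices or edges.
\end{proof}

\begin{thebibliography}{LMP15}

\bibitem[AMP23]{AMP} Afzaly, Morrison and Penneys,
\emph{The classification of subfactors with index at most $5\frac14$},
Mem. Amer. Math. Soc. 284 (2023). arXiv:1509.00038.

\bibitem[Bis94]{B94} Bisch,
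\emph{A note on intermediate subfactors}, Pacific J. Math. 163 (1994).

\bibitem[Bis97]{B97} Bisch,
\emph{Bimodules, higher relative commutants and the fusion algebra associated to a
subfactor}, Fields Inst. Commun. 13 (1997).

\bibitem[BJL17]{BJL} Bisch, V. Jones and Liu,
\emph{Singly generated planar algebras of small dimension, Part III},
Trans. Amer. Math. Soc. 369 (2017). arXiv:1410.2876.

\bibitem[GHJ89]{GHJ} Goodman, de la Harpe and V. Jones,
\emph{Coxeter graphs and towers of algebras}, MSRI Publications 14, Springer, 1989.

\bibitem[ILP98]{ILP} Izumi, Longo and Popa,
\emph{A Galois correspondence for compact groups of automorphisms of von Neumann
algebras with a generalization to Kac algebras}, J. Funct. Anal. 155 (1998).

\bibitem[JLR16]{JLR} C. Jones, Liu and Ren,
\emph{Classification of Thurston-relation subfactor planar algebras}. arXiv:1606.00779.

\bibitem[JMS14]{JMS} V. Jones, Morrison and Snyder,
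\emph{The classification of subfactors of index at most 5},
Bull. Amer. Math. Soc. 51 (2014). arXiv:1304.6141.

\bibitem[Jon83]{J83} V. Jones,
\emph{Index for subfactors}, Invent. Math. 72 (1983).

\bibitem[Jon99]{J99} V. Jones,
\emph{Planar algebras, I}. arXiv:math/9909027.

\bibitem[Kup96]{Kup} Kuperberg,
\emph{Spiders for rank 2 Lie algebras}, Comm. Math. Phys. 180 (1996).

\bibitem[KW93]{KW} Kazhdan and Wenzl,
\emph{Reconstructing monoidal categories}, Adv. Soviet Math. 16, Part 2 (1993).

\bibitem[Liu16]{Liu} Liu,
\emph{Exchange relation planar algebras of small rank},
Trans. Amer. Math. Soc. 368 (2016). arXiv:1308.5656.

\bibitem[LMP15]{LMP} Liu, Morrison and Penneys,
\emph{1-supertransitive subfactors with index at most $6\frac15$},
Comm. Math. Phys. 334 (2015). arXiv:1310.8566.

\bibitem[LR97]{LR} Longo and Roberts,
\emph{A theory of dimension}, K-Theory 11 (1997).

\bibitem[MP14]{MP} Morrison and Peters,
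\emph{The little desert? Some subfactors with index in the interval $(5,3+\sqrt5)$},
Internat. J. Math. 25 (2014). arXiv:1205.2742.

\bibitem[MPS17]{MPS} Morrison, Peters and Snyder,
\emph{Categories generated by a trivalent vertex}, Selecta Math. 23 (2017).

\bibitem[MS12]{MS} Morrison and Snyder,
\emph{Subfactors of index less than 5, part 1: the principal graph odometer},
Comm. Math. Phys. 312 (2012). arXiv:1007.1730.

\bibitem[NS08]{NS} Ng and Schauenburg,
\emph{Central invariants and higher indicators for semisimple quasi-Hopf algebras},
Trans. Amer. Math. Soc. 360 (2008).

\bibitem[Pop90]{Popa} Popa,
\emph{Classification of subfactors: the reduction to commuting squares},
Invent. Math. 101 (1990).

\bibitem[Wen88]{W88} Wenzl,
\emph{Hecke algebras of type $A_n$ and subfactors}, Invent. Math. 92 (1988).

\bibitem[Wen98]{W98} Wenzl,
\emph{$C^*$ tensor categories from quantum groups}, J. Amer. Math. Soc. 11 (1998).

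\end{thebibliography}

\end{document}
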